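\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\EE{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\ges{\gtrsim}
\def\id{\mathsf{id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\par\medskip{\sc Step #1}.}

\begin{document}
\title[Stationary cyclically monotone matchings in 2d]{Stationary cyclically monotone matchings in 2d: arbitrary targets and a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a planar Poisson process has no stationary cyclically monotone coupling with any independent random measure. The same holds for every stationary point process of infinite Coulomb energy whose second and fourth cumulants obey Poisson-type bounds. Two independent processes with such bounds admit a stationary cyclically monotone matching if and only if both have finite Coulomb energy. The quadratic cost is exceptional: we construct a point process that has a stationary $p$-cyclically monotone matching with an independent Poisson process for every $p\in[1,\infty)$ other than $2$.
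\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be locally finite measures on $\R^2$. A coupling of $\mu$ and $\nu$ is a measure $q$ on $\R^2\times\R^2$ with these marginals. The main example is a matching: $\mu$ and $\nu$ are the counting measures of two point sets $\{X\}$ and $\{Y\}$, and $q$ is the counting measure of the graph of a bijection $T$ between them. For $p>0$, a set of pairs is \emph{$p$-cyclically monotone} if
\begin{equation}\label{eq:cm}
\sum_{i=1}^n|x_i-y_i|^p\le\sum_{i=1}^n|x_i-y_{\sigma(i)}|^p
\end{equation}
for any finitely many of its elements $(x_i,y_i)$ and any permutation $\sigma$. A coupling has this property if its support does. For $p=2$ we just say \emph{cyclically monotone}.

\medskip

Now let $(\mu,\nu,q)$ be random. We call $q$ \emph{stationary} if the law of this triple is invariant under translations.\footnote{In Theorem \ref{thm:main}, invariance of the triple under $\Z^2$ is enough: an independent uniform shift in $[0,1)^2$ makes it stationary and, $\mu$ being stationary, preserves the independence of $\mu$ and $\nu$.} Additional randomness is allowed, and we assume neither ergodicity nor any moment of the displacement. Huesmann, Mattesini and Otto \cite{HMO1} proved that two independent planar Poisson processes have no stationary cyclically monotone matching. We remove all assumptions on the law of one of the two processes, and identify the property of the other one that is responsible.

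\medskip

We call a stationary random measure $\mu$ of unit intensity \emph{weakly correlated} if $\EE\mu(B_1)^4<\infty$ and there is a $C$ such that, for all bounded $\zeta$ of compact support,
\begin{equation}\label{eq:wc}
\Var\Big(\int\zeta\,d\mu\Big)\le C\int\zeta^2dx\quad\mbox{and}\quad
\Big|\kappa_4\Big(\int\zeta\,d\mu\Big)\Big|\le C\int\zeta^4dx,
\end{equation}
where $\kappa_4$ is the fourth cumulant. The first bound means that $\Var(\int\zeta d\mu)=(2\pi)^{-2}\int|\hat\zeta|^2S\,dk$ for a bounded function $S\ge0$, the structure factor. Following \cite{SWY,HL}, we say that $\mu$ has \emph{finite Coulomb energy} if
\begin{equation}\label{eq:coul}
\int_{|k|<1}\frac{S(k)}{|k|^2}\,dk<\infty.
\end{equation}
The Poisson process satisfies \eqref{eq:wc} with $C=1$. It has $S=1$, and so infinite Coulomb energy.

\begin{theorem}\label{thm:main}
Let $\mu$ be a weakly correlated random measure on $\R^2$ of infinite Coulomb energy, for instance a Poisson process. Let $\nu$ be any random measure independent of $\mu$. Then there is no stationary cyclically monotone coupling of $\mu$ and $\nu$.
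\end{theorem}

The condition on the energy is sharp.

\begin{theorem}\label{thm:iff}
Two independent weakly correlated simple point processes on $\R^2$ admit a stationary cyclically monotone matching if and only if both have finite Coulomb energy.
\end{theorem}

So is the exponent.

\begin{theorem}\label{thm:p}
There is a stationary simple point process $\{Y\}$ of unit intensity on $\R^2$ with the following property. If $\{X\}$ is an independent Poisson process of unit intensity, then for every $p\in[1,\infty)\setminus\{2\}$ there is a stationary $p$-cyclically monotone matching of $\{X\}$ and $\{Y\}$.
\end{theorem}

Holroyd, Janson and W\"astlund \cite[Theorem 7]{HJW} showed that two independent planar Poisson processes have a stationary $p$-cyclically monotone matching if $p<1$. Together with Theorems \ref{thm:main} and \ref{thm:p}, this covers the whole range $0<p<\infty$: \emph{the planar Poisson process has a stationary $p$-cyclically monotone matching with some independent point process if and only if $p\ne2$.}

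\medskip

The closest earlier results are \cite{HMO1} and its extension \cite{HMO2} to all $p>1$. There the target is a second Poisson process or the Lebesgue measure. The proofs rest on harmonic approximation \cite{GHO} and its version for general $p$, which require both marginals to be quantitatively close to the Lebesgue measure. Theorem \ref{thm:p} shows that \cite{HMO2} does not extend to arbitrary targets. Couplings of finite mean cost, whose theory goes back to Huesmann and Sturm \cite{HS}, have been related to hyperuniformity and Coulomb energy by Lachi\`eze-Rey and Yogeshwaran \cite{LY} and by Huesmann and Lebl\'e \cite{HL}. The ``if'' part of Theorem \ref{thm:iff} follows from \cite{HL} by a standard compactness argument. The new part is ``only if'', where the displacement need not be integrable.

\begin{remark}
By H\"older's inequality, \eqref{eq:wc} holds if the reduced cumulant measures of orders two and four have finite total variation. This covers processes with fourth moments and finite range of dependence, and Poisson cluster processes whose cluster size has a fourth moment. It also holds for every stationary determinantal process with Hermitian kernel $0\le K\le1$. Indeed, the $n$-th cumulant is a linear combination of the traces of $\zeta^{n_1}K\cdots\zeta^{n_j}K$ with $\sum n_i=n$, see \cite{Sos}, and the Schatten norms satisfy $\|K^{1/2}fK^{1/2}\|_s\le\|f\|_{L^s}$ by interpolation.

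Theorem \ref{thm:main} applies to some hyperuniform processes as well. If $K$ is the Fourier projection onto a set $A$, then $S(k)$ is proportional to $|A\setminus(A+k)|$ and tends to zero with $k$. Yet \eqref{eq:coul} fails if $A$ is a union of well-separated discs whose radii satisfy $\sum r_j^2\ln(1/r_j)=\infty$.
\end{remark}

\begin{remark}
Assumption \eqref{eq:wc} cannot simply be dropped. By \cite[Theorem 2]{HL} there is a point process of infinite Coulomb energy that has a stationary coupling of finite quadratic cost with the Lebesgue measure. By the argument of Section \ref{sec:exist}, two independent copies of it have a stationary cyclically monotone matching. We do not obtain a criterion for dependent pairs, or for pairs in which neither measure is weakly correlated.
\end{remark}

\subsection{Main steps in the proofs}

Suppose that the coupling in Theorem \ref{thm:main} exists. It is supported in the subdifferential of a convex function $\psi$ (Lemma \ref{lem:pot}). As nothing is known about $\nu$, we do not compare $\nabla\psi$ with the identity. We compare it with a second solution $(\mu',\psi')$ for the \emph{same} target $\nu$, drawn conditionally independently. Then $\mu$ is independent of $\psi'$, and $\mu'$ is independent of $\psi$.

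\medskip

We measure the distance between the two solutions by their duality gap per unit area in $B_r$, denoted by $N(r)$. It controls $|\nabla\psi-\nabla\psi'|$ up to a term involving either $\Delta\psi$ or $\Delta\psi'$ (Lemma \ref{lem:point}), and we always choose the one that is independent of the noise at hand. Let $V_r$ be the Coulomb energy of $\mu$ between the scales $1$ and $r$. A Caccioppoli inequality and an iteration give
\begin{equation}\label{eq:sketch}
N(r)=o(V_r)\quad\mbox{in probability},
\end{equation}
see Lemma \ref{lem:upper}. On the other hand, the two couplings have the same second marginal. Testing this identity with the electrostatic potential of $\mu$ contradicts \eqref{eq:sketch}, see Section \ref{sec:lower}.

\medskip

The $L^\infty$-estimate, the iteration over scales, and the idea of trading tightness for a little $o$ come from \cite{HMO1}. The test function is suggested by the linearization of \cite{CLPS,AST}. The duality gap and the integrated oscillation of subdifferentials are familiar from the stability theory of optimal transport, see \cite{LN,CDM,Ford,Ruan}. We do not use harmonic approximation.

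\medskip

For Theorem \ref{thm:p}, think of a region in which the target is concentrated at the centers of cells of size $\ell$. Passing a small flux $j$ through it costs $\ell^{p-2}|j|^2$ per unit area, so the region has resistivity $\ell^{p-2}$. For $p\ne2$, two cell sizes therefore give a good conductor and a good insulator. At each of a sequence of scales we surround most of the plane by thin rings of both kinds. The dual potential is almost constant on the conducting ring, and few alternating paths cross the insulating one. This shields the interior from the fluctuations on larger scales (Lemma \ref{lem:shield}).

\section{Proofs}

In Sections \ref{sec:prelim}--\ref{sec:lower}, $\mu$ and $\nu$ are as in Theorem \ref{thm:main}, and we assume that $q$ is a stationary cyclically monotone coupling of them. There, $\les$ means inequality up to a constant that depends only on the constant in \eqref{eq:wc}. In pathwise statements, ``for large $r$'' refers to a threshold that may be random.

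\subsection{Consequences of the cumulant bounds}\label{sec:prelim}

Fix a smooth radial probability density $\rho$ supported in $B_1$, and set $\rho_r:=r^{-2}\rho(\cdot/r)$ and $\mu_r:=\rho_r*\mu$. For $r\ge1$ let
\[
G_r(x):=\frac{x}{2\pi|x|^2}\int_{B_{|x|}}(\rho_1-\rho_r),\qquad E_r:=G_r*\mu,\qquad V_r:=\EE|E_r(0)|^2.
\]
The kernel $G_r$ is smooth, odd and supported in $B_r$. It satisfies $|G_r(x)|\les(1+|x|)^{-1}$ and $\hat G_r=-ik|k|^{-2}(\hat\rho_1-\hat\rho_r)$. So $E_r$ is centered, $\nabla\cdot E_r=\mu_1-\mu_r$, and, $S$ being bounded,
\[
(2\pi)^2V_r=\int|\hat G_r|^2S\,dk=\int_{1/r<|k|<1}\frac{S(k)}{|k|^2}\,dk+O(1).
\]
Since $\|G_r\|_{L^4}\les1$, we obtain for $\lambda\ge1$ and $r\gg1$
\begin{equation}\label{eq:V}
V_r\to\infty,\qquad V_{\lambda r}-V_r\les\ln(2\lambda),\qquad\EE|E_r(0)|^4\les V_r^2.
\end{equation}

Let $r_*(x)\ge1$ be the smallest dyadic number such that
\begin{equation}\label{eq:dens}
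\tfrac1{32}h^2\le\mu(B_h(z))\le32h^2\quad\mbox{for all $h\ge r_*(x)$ and $z\in B_{3h}(x)$}.
\end{equation}
The bounds hold for a given $h$ if all squares of the grid $x+s\Z^2$ that meet $B_{4h}(x)$ have density in $[\frac12,2]$, where $s\in(\frac h4,\frac h2]$ is dyadic. By \eqref{eq:wc} this fails with probability $\les s^{-4}$. Summing over $s$ gives $\P(r_*(x)>h)\les h^{-4}$. With $m:=1+\mu_1$ we thus have
\begin{equation}\label{eq:m}
\EE r_*(x)^{7/2}+\EE m(x)^4\les1,\qquad\int_{B_h(x)}m\les h^2\quad\mbox{for $h\ge r_*(x)$}.
\end{equation}

\subsection{The $L^\infty$-estimate and a stationary potential}

Let $\psi$ be convex, $y\in\partial\psi(x)$, $y_0\ne y$ and $e:=(y-y_0)/|y-y_0|$. Then for every $h>0$
\begin{equation}\label{eq:mono}
|y-y_0|\le3|y_1-y_0|\quad\mbox{whenever $x_1\in B_h(x+2he)$ and $y_1\in\partial\psi(x_1)$}.
\end{equation}
Indeed, by monotonicity $h|y-y_0|\le(y-y_0)\cdot(x_1-x)\le(y_1-y_0)\cdot(x_1-x)\le3h|y_1-y_0|$.

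\begin{lemma}\label{lem:pot}
On an enlarged probability space there is a convex $\psi:\R^2\to\R$ such that $\supp q\subset\partial\psi$, the pair $(q,\nabla\psi-\id)$ is stationary, $\EE\Delta\psi(B_1)\les1$, and almost surely
\begin{equation}\label{eq:Linf}
\sup\{|y-x|:x\in B_r,\ y\in\partial\psi(x)\}=o(r).
\end{equation}
\end{lemma}

\begin{proof}
For $L\in\N$ let $\mu^L$ be the first marginal of the restriction of $q$ to $\{|y-x|\le L\}$. By the ergodic theorem, $r^{-2}\mu^L(r\,\cdot)$ converges vaguely a.~s. to $c_L\,dx$, where $c_L$ is the intensity of $\mu^L$ given the invariant $\sigma$-algebra. By \eqref{eq:wc}, $c_L\uparrow1$. Hence a.~s. there is an $L$ such that, for every $\eps>0$ and large $r$, each ball $B_{\eps r}(z)$ with $z\in B_{2r}$ has positive $\mu^L$-mass.

By Rockafellar's theorem \cite[Theorem 24.8]{Roc}, $\supp q\subset\partial\psi$ for a proper convex $\psi$, which is given by an explicit formula and can be chosen measurably. Any such $\psi$ is finite on the convex hull of the first projection of $\supp q$, which is $\R^2$. Now \eqref{eq:mono} with $y_0=x$ and $h=\eps r\ge L$ bounds the supremum in \eqref{eq:Linf} by $12\eps r$.

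In particular, these potentials, normalized by $\psi(0)=0$, obey local Lipschitz bounds that depend on $q$ alone. Translation by $z$ acts on them through $\psi\mapsto\psi(\cdot-z)+z\cdot(\,\cdot\,)-\psi(-z)$. Translate $(q,\psi)$ by an independent uniform vector in $B_n$. The law of $q$ does not change, so the resulting laws are tight for vague and locally uniform convergence. Any limit point as $n\to\infty$ is stationary and retains the closed relation $\supp q\subset\partial\psi$. Finally, \eqref{eq:Linf} gives $\Delta\psi(B_r)\les r^2$ for large $r$, and the ergodic theorem yields $\EE\Delta\psi(B_1)\les1$.
\end{proof}

From now on $(\mu,q,\psi)$, $(\mu',q',\psi')$ and $(\mu'',q'',\psi'')$ are copies that share $\nu$ and are conditionally independent given $\nu$. Primes on other objects refer to the corresponding copy. The copies are jointly stationary. The independence of $\mu$ and $\nu$ enters through the following consequence:
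\begin{equation}\label{eq:indep}
\mbox{each of $\mu,\mu',\mu''$ is independent of the pair formed by the other two triples.}
\end{equation}

\subsection{The duality gap}

By \eqref{eq:Linf}, $\psi$ and its Legendre transform $\psi^*$ are finite and grow quadratically. The function $g(x,y):=\psi(x)+\psi^*(y)-x\cdot y$ is nonnegative and vanishes on $\supp q$. We define
\[
\gamma(A):=\int_{A\times\R^2}g'\,dq,\qquad\gamma'(A):=\int_{A\times\R^2}g\,dq',\qquad N(r):=\frac{(\gamma+\gamma')(B_r)}{r^2},
\]
and note that $N(r)=O(r^2)$ almost surely. We also set $\theta:=dx+\Delta\psi$ and
\[
a(x):=\diam\big(\partial\psi(B_1(x))\cup\partial\psi'(B_1(x))\big).
\]
The field $a$ is finite and stationary, and $\sup_{B_r}a=o(r)$. Let $R<\infty$ be a random radius such that $\sup_{B_r}a\le r$ for all $r\ge R$.

\begin{lemma}\label{lem:point}
For $r\ge R$, $x\in B_r$ and $h\ge r_*(x)$,
\begin{equation}\label{eq:point}
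h\,a(x)\les h^{-2}\gamma\big(B_{4h}(x)\cap B_{2r}\big)+\theta'(B_{25h}(x)).
\end{equation}
\end{lemma}

\begin{proof}
{\sc Step 1}. Every convex $\phi:\R^2\to\R$ satisfies
\begin{equation}\label{eq:osc}
h\diam\partial\phi(B_h(x))\les\Delta\phi(B_{5h}(x))=:t.
\end{equation}
Indeed, $\fint_{\partial B_{4h}(z)}\phi-\phi(z)=\frac1{2\pi}\int\ln_+\frac{4h}{|\cdot-z|}\,d\Delta\phi$. By averaging, this is $\les t$ for some $z\in B_h(x)$. Subtract a supporting affine function at $z$. The result is nonnegative and subharmonic, so it is $\les t$ on $B_{3h}(z)$. Its slopes on $B_{2h}(z)\supset B_h(x)$ are therefore $\les t/h$.

\step2 If $h>r/4$, then $ha(x)\le4h^2$ and we are done. Otherwise $B_{4h}(x)\subset B_{2r}$. Fix $y_0\in\partial\psi'(x)$ and let $\omega:=\diam\partial\psi'(B_{5h}(x))$. We claim that
\begin{equation}\label{eq:fenchel}
h|y_1-y_0|\le g'(x_1,y_1)+h\omega\quad\mbox{for all $x_1\in B_{4h}(x)$ and $y_1\in\R^2$}.
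\end{equation}
Let $e$ be the direction of $y_1-y_0$ and $y_2\in\partial\psi'(x_1+he)$. Then
\[
g'(x_1,y_1)\ge he\cdot y_1-\psi'(x_1+he)+\psi'(x_1)\ge he\cdot(y_1-y_2),
\]
and $|y_2-y_0|\le\omega$. This proves \eqref{eq:fenchel}.

Now let $y\in\partial\psi(B_1(x))$. By \eqref{eq:mono} there is a $z\in B_{3h}(x)$ such that $|y-y_0|\le3|y_1-y_0|$ for all $(x_1,y_1)\in\supp q$ with $x_1\in B_h(z)$. We average \eqref{eq:fenchel} over these pairs with respect to $q$. By \eqref{eq:dens},
\[
h|y-y_0|\les h^{-2}\gamma(B_{4h}(x))+h\omega.
\]
For $y\in\partial\psi'(B_1(x))$ we simply have $|y-y_0|\le\omega$. We conclude by \eqref{eq:osc}.
\end{proof}

\subsection{Trading tightness against asymptotics}

\begin{lemma}\label{lem:trade}
There is a deterministic function $\eps(v)$, tending to zero as $v\to\infty$, with the following property. Let $0<\delta<1$ and $v,r\ge1$. Let $H\ge0$ be a measurable random field such that $\EE[H(x)^{7/2}\,|\,\psi']\le v^{7/2}$ for all $x$. Then there is a random variable $Z\ge0$ with $\EE Z\le\delta^{-2}\eps(v)v^2$ such that
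\[
\int_{B_r}Ham\,dx\le\delta\,\gamma(B_{2r})+r^2Z\quad\mbox{on the event $\{R\le r\}$}.
\]
\end{lemma}

\begin{proof}
The set $\{a\le\sqrt v\}$ contributes at most $\sqrt v\int_{B_r}Hm$, whose expectation is $\les r^2v^{3/2}$. For the rest, we define for $j\ge0$ and a large constant $\Lambda$
\[
A_j:=\{x:2^jv\le\max(H(x),r_*(x),v)<2^{j+1}v\},\qquad h_j:=\Lambda\delta^{-1}(j+1)^22^{j+1}v.
\]
On $A_j$ we have $r_*\le h_j$ and $H\le\delta\Lambda^{-1}(j+1)^{-2}h_j$, and we apply \eqref{eq:point} with $h=h_j$. By \eqref{eq:m}, $\int_{A_j\cap B_{4h_j}(x_1)}m\les h_j^2$ for every $x_1$. So by Fubini the first terms of \eqref{eq:point} contribute $\les\delta\Lambda^{-1}\sum_j(j+1)^{-2}\gamma(B_{2r})$. We fix $\Lambda$ such that this contribution is at most $\delta\gamma(B_{2r})$. The second terms contribute
\begin{equation}\label{eq:second}
\les\sum_jh_j^2\int_{B_r}\1_{\{a>\sqrt v\}}\1_{A_j}\,m\,t_j\,dx,\quad\mbox{where}\quad t_j(x):=h_j^{-2}\theta'(B_{25h_j}(x)).
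\end{equation}
For $h\ge1$ we have
\begin{equation}\label{eq:avg}
h^{-2}\theta'(B_{25h}(x))\les\fint_{B_{26h}(x)}\theta'(B_1(z))\,dz,
\end{equation}
an average of identically distributed integrable variables. So the left-hand sides are uniformly integrable: $\EE[t_j\1_{\{t_j>L\}}]\le\tau(L)$ for a function $\tau$ that tends to zero and does not depend on $x$ or $h_j$.

By \eqref{eq:indep} and \eqref{eq:m}, $\P(x\in A_j|\psi')\les2^{-7j/2}$ and $\EE[m(x)^4|\psi']\les1$, while $t_j$ is a function of $\psi'$. On $\{t_j>L\}$ we use H\"older's inequality given $\psi'$. On $\{t_j\le L\}$ we use it with $\frac1{12}+\frac23+\frac14=1$. For every $x$ this gives
\[
\EE\big[\1_{\{a>\sqrt v\}}\1_{A_j}\,m\,t_j\big]\les2^{-7j/3}\Big(\tau(L)+L\,\P(a(0)>\sqrt v)^{1/12}\Big).
\]
The infimum of the last bracket over $L$ tends to zero as $v\to\infty$. Since $\sum_jh_j^22^{-7j/3}\les\delta^{-2}v^2$, the expectation of \eqref{eq:second} obeys the required bound.
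\end{proof}

By symmetry, Lemmas \ref{lem:point} and \ref{lem:trade} hold for any ordered pair of the three copies.

\subsection{Key step: A Caccioppoli inequality for the gap}

From here on $r\to\infty$ along the integers. We fix smooth cutoffs $0\le\eta\le1$ with $\eta=1$ on $B_{2r}$, $\supp\eta\subset B_{3r}$ and $|\nabla\eta|\le2/r$. By \eqref{eq:Linf}, for large $r$ and $(x,y)$ in the subdifferential of any of the three potentials,
\begin{equation}\label{eq:eta}
\eta(y)=1\ \mbox{ if $x\in B_r$},\qquad\eta(y)=0\ \mbox{ if $x\notin B_{4r-1}$}.
\end{equation}

\begin{lemma}\label{lem:upper}
$N(r)/V_r\to0$ in probability.
\end{lemma}

\begin{proof}
Let $w:=\psi-\psi'-\fint_{B_{5r}}(\psi-\psi')$. It is $a(x)$-Lipschitz on $B_1(x)$. Let $f:=\chi w/r$, where $\chi$ is a cutoff for $B_{4r}$ in $B_{5r}$ with $|\nabla\chi|\le2/r$. Since $\sup_{B_{5r}}a=o(r)$, the Lipschitz constant of $f$ is $o(1)$. We introduce three error terms
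\[
F:=\frac1{r^2}\int_{B_{5r}}a,\qquad A:=\frac1{r^2}\int f^2\,d(\theta+\theta'),\qquad M:=\frac1{r^2}\int|f|\,a\,(m+m'),
\]
and two data terms
\begin{align*}
J&:=\frac1{r^2}\int_{B_{5r}}\big((r_*+|E_r|)m+(r_*'+|E_r'|)m'\big)\,a,\\
U&:=\frac1{r^2}\int_{B_{4r}}\big(|E_r|^2+r^2|\mu_r-1|^2\big)d\theta'+\frac1{r^2}\int_{B_{4r}}\big(|E_r'|^2+r^2|\mu_r'-1|^2\big)d\theta.
\end{align*}
By \eqref{eq:indep} and \eqref{eq:wc}, $\EE U\les V_r$ for $r\gg1$. Set $W:=N(10r)+J+V_r$. Steps 1--4 are pathwise.

\step1 We claim that for large $r$
\begin{equation}\label{eq:cacc}
N(r)\les J+M+\sqrt{AU}.
\end{equation}
The difference $g-g'$ is the sum of $w(x)$ and a function of $y$. Since $g=0$ on $\supp q$, $g'=0$ on $\supp q'$, and $q$ and $q'$ have the same second marginal, \eqref{eq:eta} gives
\begin{equation}\label{eq:identity}
r^2N(r)\le\int\eta(y)(g-g')\,d(q'-q)=\int\eta(y)w(x)\,d(q'-q).
\end{equation}
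If $(\tilde x,y)\in\supp q$, then for a.~e.\ $x\in B_1(\tilde x)$
\[
|\eta(y)w(\tilde x)-\eta(\nabla\psi'(x))w(x)|\le(1+2|f(x)|)\,a(x)\1_{B_{4r}}(x).
\]
Integrating against $\rho(x-\tilde x)\,dx\,q(d\tilde x,dy)$ yields
\[
\Big|\int\eta(y)w\,dq-\int\eta(\nabla\psi')w\,\mu_1\,dx\Big|\les r^2(J+M).
\]
We now write $\mu_1-1=\nabla\cdot E_r+(\mu_r-1)$. The function $\eta(\nabla\psi')w$ is supported in $B_{4r}$ and has bounded variation. Since $|D^2\psi'|\le\Delta\psi'$ by convexity, its variation measure is at most $a\,dx+2|f|\Delta\psi'$. Integration by parts and Cauchy--Schwarz give
\[
\Big|\int\eta(\nabla\psi')w\,(\mu_1-1)\,dx\Big|\les r^2\big(J+\sqrt{AU}\big).
\]
Hence $\int\eta(y)w\,dq$ equals $\int\eta(\nabla\psi')w\,dx$ up to an error $\les r^2(J+M+\sqrt{AU})$. In the same way $\int\eta(y)w\,dq'$ equals $\int\eta(\nabla\psi)w\,dx$ up to such an error. These two Lebesgue integrals differ by at most $2\int|f|a\le2r^2M$. So \eqref{eq:identity} implies \eqref{eq:cacc}.

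\step2 We claim that $F^2=o(W)$. Let $\eps>0$ be small. By \eqref{eq:avg}, for $1\le h\le r$ and any $L,L'$,
\[
h^{-2}\int_{B_{5r}\cap\{a>L\}}\theta'(B_{25h}(x))\,dx\les L'\,|B_{5r}\cap\{a>L\}|+\int_{B_{31r}}\big(\theta'(B_1(z))-L'\big)_+dz.
\]
By the ergodic theorem we may choose first $L'$ and then $L$, depending on $\eps$ and on the realization, such that the right-hand side is at most $\eps^2r^2$ for large $r$. We split $B_{5r}$ into $\{a\le L\}$, $\{r_*>h\}$, and the rest, where we use \eqref{eq:point}. This gives
\[
hF\les hL+J+N(10r)+\eps^2h^2\quad\mbox{for all $0<h\le r$};
\]
for $h<1$ the rest is empty. As $F=o(r)$, we may take $h=F/\eps$. Then $F^2\les FL+\eps W+\eps F^2$, so that $F^2\les L^2+\eps W$. The claim follows since $W\ge V_r\to\infty$.

\step3 We claim that $A\les F^2+o(M)$. The planar Sobolev--Poincar\'e inequality gives $\int_{B_{5r}}w^2\les(\int_{B_{5r}}|\nabla w|)^2\le r^4F^2$. By \eqref{eq:Linf},
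\[
\int f^2d\theta=3\int f^2-2\int f\,\nabla f\cdot(\nabla\psi-\id)\les\frac1{r^2}\int_{B_{5r}}w^2+o(1)\int|f|a,
\]
and likewise for $\theta'$.

\step4 We claim that $M+A=o(W)$. Fix $\Lambda\ge1$ and set $h(x):=\Lambda|f(x)|$. This function is $\frac1{100}$-Lipschitz for large $r$. The integral of $ham$ over $\{h<r_*\}$ is at most $r^2J$. On $\{h\ge r_*\}$ we use \eqref{eq:point} with radius $5r$ and $h=h(x)$.

Given $x_1$, consider the set of $x$ with $h(x)\ge r_*(x)$ and $|x-x_1|<25h(x)$. On this set $h(x)$ is comparable to $h(x_1)$. So the set has diameter $\les h(x_1)$, and by \eqref{eq:m} the integral of $m$ over it is $\les h(x_1)^2$. By Fubini,
\[
\int_{\{h\ge r_*\}}ham\les\gamma(B_{10r})+\int h^2d\theta'.
\]
Adding the symmetric bound for $m'$, we find $\Lambda M\les W+\Lambda^2A$. By Steps 2 and 3 this gives $M\les W/\Lambda$ for large $r$. Hence $M=o(W)$, and then $A=o(W)$.

\step5 Iteration. By \eqref{eq:cacc} and Step 4,
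\[
N(r)\le CJ+o\big(N(10r)+V_r+U\big)\quad\mbox{almost surely}.
\]
Fix $0<\delta<\frac1{100}$. In view of \eqref{eq:indep}, \eqref{eq:V} and \eqref{eq:m}, Lemma \ref{lem:trade} applies at radius $5r$ to $H=r_*+|E_r|$, with $v$ a constant multiple of $\sqrt{V_r}$. Together with its symmetric version, it gives $CJ\le\frac\delta2N(10r)+Z$ for $r\ge R$, where $\EE Z=o(V_r)$. Set $Z_r:=Z+\delta(V_r+U)$. Then $\EE Z_r\les\delta V_r$ beyond a deterministic radius, and there is an a.~s.\ finite $R_\delta$ such that
\[
N(r)\le\delta N(10r)+Z_r\quad\mbox{for all $r\ge R_\delta$}.
\]
Since $N(r)=O(r^2)$ and $100\delta<1$, it follows that $N(r)\le\sum_{j\ge0}\delta^jZ_{10^jr}$ for $r\ge R_\delta$. By \eqref{eq:V}, this sum has expectation $\les\delta V_r$ for $r\gg1$. We apply Markov's inequality, and let first $r\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The lower bound and proof of Theorem \ref{thm:main}}\label{sec:lower}

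We write $G:=G_r$ and $\Phi:=\nabla\psi'$, and define
\[
\Gamma(y):=\int G(z-y)\cdot G(z)\,dz,\qquad\varphi(y):=(\Gamma*\mu)(y)=\int G(z-y)\cdot E_r(z)\,dz,\qquad\zeta:=\eta\varphi.
\]
Since $\hat\Gamma=|\hat G|^2\les\min(r^2,|k|^{-2})$, we have $\int\Gamma^2\les r^2$. Moreover $\int\Gamma=0$, $|\Gamma|\les\ln r$, and $\nabla\varphi=(\rho_r-\rho_1)*E_r$. By \eqref{eq:wc} and \eqref{eq:V}, for $r\gg1$,
\begin{equation}\label{eq:phi}
\EE\varphi(0)^4\les r^4,\qquad\EE|\nabla\varphi(0)|^4\les V_r^2.
\end{equation}

\begin{lemma}\label{lem:lower}
With probability tending to one, $\int\zeta(\Phi)(\mu_1-\mu_1'')\,dx\ge r^2V_r$.
\end{lemma}

\begin{proof}
We condition on $\psi'$ throughout. By \eqref{eq:indep}, $\mu$ and $\mu''$ remain independent with their original law. We take $r$ so large that $\1_{B_r}\le\eta(\Phi)\le\1_{B_{4r}}$.

\step1 Given $\mu$, the integral $\int\zeta(\Phi)(\mu_1''-1)$ is centered with variance $\les\int\zeta(\Phi)^2$. By \eqref{eq:phi}, its second moment is therefore $\les r^4$.

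\step2 We claim that $I:=\int\zeta(\Phi)(\mu_1-1)$ has mean at least $3r^2V_r$ for large $r$. Indeed,
\[
\EE I=\int\eta(\Phi(x))\,c(\Phi(x)-x)\,dx,\qquad c(u):=\frac1{(2\pi)^2}\int e^{ik\cdot u}|\hat G|^2\hat\rho\,S\,dk.
\]
We have $|c|\le V_r$. Since $\int|k||\hat G|^2dk\les1$, we also have $|c(u)-V_r|\les1+|u|$. As $\Phi-\id$ is stationary and $V_r\to\infty$, the ergodic theorem gives $|\{x\in B_{4r}:|\Phi(x)-x|>\sqrt{V_r}\}|=o(r^2)$ for almost every $\psi'$. Hence $\EE I\ge(\pi-o(1))r^2V_r$.

\step3 We claim that $\Var I\les r^4$. Let $\tilde G_z:=\rho*\big(\eta(\Phi)G(z-\Phi)\big)$, which vanishes unless $z\in B_{4r}$. With $\bar\mu:=\mu-dx$,
\[
I=\int_{B_{4r}}\Big(\int G(z-\cdot)\,d\bar\mu\Big)\cdot\Big(\int\tilde G_z\,d\bar\mu\Big)dz.
\]
For centered variables, the covariance of $\xi_1\xi_2$ and $\xi_3\xi_4$ equals
\[
\kappa_4(\xi_1,\xi_2,\xi_3,\xi_4)+\EE[\xi_1\xi_3]\,\EE[\xi_2\xi_4]+\EE[\xi_1\xi_4]\,\EE[\xi_2\xi_3].
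\]
By polarization, \eqref{eq:wc} bounds the joint cumulant of four linear statistics by a constant times the product of the $L^4$-norms of their test functions. Since $\int\|\tilde G_z\|_{L^4}^4dz\le\|G\|_{L^4}^4\int\eta(\Phi)^4\les r^2$, the cumulant terms contribute
\[
\les\Big(\int_{B_{4r}}\|G\|_{L^4}\|\tilde G_z\|_{L^4}\,dz\Big)^2\les r^4.
\]
Next, $I$ is the quadratic form in $\bar\mu$ with kernel
\[
\mathsf K(x_1,x_2)=\int\rho(x_2-x)\,\eta(\Phi(x))\,\Gamma(\Phi(x)-x_1)\,dx.
\]
Let $\mathsf S$ be the covariance operator of $\mu$, which is bounded on $L^2$. The two remaining terms contribute
\[
\operatorname{tr}(\mathsf K\mathsf S\mathsf K^*\mathsf S)+\operatorname{tr}(\mathsf K\mathsf S\mathsf K\mathsf S)\les\iint\mathsf K^2\le\int\eta(\Phi)^2\int\Gamma^2\les r^4.
\]

\medskip

Since $V_r\to\infty$, Chebyshev's inequality proves the lemma conditionally on almost every $\psi'$. Dominated convergence removes the conditioning.
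\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The stationary field $b:=|\nabla\varphi|+2|\varphi|/r$ dominates $|\nabla\zeta|$. Set $b^*(y):=\sup_{s>0}(\fint_{B_s(y)}b^3)^{1/3}$. By Morrey's inequality,
\[
|\zeta(y)-\zeta(y_0)|\les|y-y_0|\,b^*(y_0)\quad\mbox{for all $y,y_0$}.
\]
By the maximal ergodic inequality in $L^{4/3}$ and \eqref{eq:phi}, $\EE b^*(0)^4\les V_r^2$. As $b^*$ is a function of $\mu$, the field $H:=b^*(\Phi)$ satisfies $\EE[H(x)^4|\psi']\les V_r^2$.

We write $\int\zeta d\nu=\iint\zeta(y)\rho(x-\tilde x)\,dx\,q(d\tilde x,dy)$. In this integral $|y-\Phi(x)|\le a(x)$. So by \eqref{eq:eta}, for large $r$,
\[
\Big|\int\zeta\,d\nu-\int\zeta(\Phi)\mu_1\,dx\Big|\les\int_{B_{4r}}Ham\,dx.
\]
By Lemmas \ref{lem:trade} and \ref{lem:upper} and by \eqref{eq:V}, the right-hand side is $o(r^2V_r)$ in probability. The same argument applies to the pair $(\psi'',\psi')$, with the same $\zeta$ and $H$, and gives the same bound with $\mu_1''$ in place of $\mu_1$. Subtracting, we find that $\int\zeta(\Phi)(\mu_1-\mu_1'')=o(r^2V_r)$ in probability. This contradicts Lemma \ref{lem:lower}.
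\end{proof}

\subsection{Limits of finite matchings and proof of Theorem \ref{thm:iff}}\label{sec:exist}

The following compactness argument is a variant of those in \cite{HS,HJW}. Fix $p$. Call $M\subset\{X\}\times\{Y\}$ \emph{$(s,L)$-good} if every $X\in B_s$ occurs in exactly one pair of $M$, and these pairs have length at most $L$, have distinct second entries, and form a $p$-cyclically monotone set.

\begin{lemma}\label{lem:limit}
Let $\{X\},\{Y\}$ be simple point processes of unit intensity, and let $M_N\subset\{X\}\times\{Y\}$ be such that each triple $(\{X\},\{Y\},M_N)$ is stationary. Suppose that for every $s$
\[
\lim_{L\to\infty}\liminf_{N\to\infty}\P\big(\mbox{$M_N$ is $(s,L)$-good}\big)=1.
\]
Then $\{X\}$ and $\{Y\}$ have a stationary $p$-cyclically monotone matching.
\end{lemma}

\begin{proof}
After a measurable enumeration of the points, $M_N$ takes values in the compact space $\{0,1\}^{\N\times\N}$. Along a subsequence the triples converge in law to some $(\{X\},\{Y\},M)$. Since the law of the point sets is fixed, expectations converge for all bounded functions that are measurable in the point sets and continuous in $M$. This class is preserved by translations, so the limit is stationary. For given point sets, being $(s,L)$-good is a closed condition, so its probability does not drop in the limit. Hence $M$ is a.~s.\ the graph of a $p$-cyclically monotone injection of $\{X\}$ into $\{Y\}$. By the mass transport principle its image has unit intensity, and is thus all of $\{Y\}$.
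\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Necessity follows by applying Theorem \ref{thm:main} to each of the two processes. For sufficiency we use the following result of \cite{SWY} and \cite[Theorem 1 and proof of Theorem 4]{HL}: a stationary planar point process of unit intensity that satisfies \eqref{eq:coul} has a stationary coupling with the Lebesgue measure whose mean quadratic cost per unit area is finite. Gluing two independent such couplings along the Lebesgue measure gives a stationary coupling $q$ of $\{X\}$ and $\{Y\}$ with finite mean quadratic cost.

Take an independent, uniformly shifted grid of mesh $N$. In each square, choose an injection of its points $X$ into $\{Y\}$ of least quadratic cost, breaking ties lexicographically. Its graph is cyclically monotone. The restriction of $q$ to these points is a fractional injection, so by the Birkhoff--von Neumann theorem it costs at least as much. Thus the union $M_N$ of these graphs is stationary, and its mean cost is bounded uniformly in $N$. The ball $B_s$ lies in a single square with probability tending to one. By Markov's inequality, Lemma \ref{lem:limit} applies.
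\end{proof}

\subsection{The target for $p\ne2$}

Let $K_n:=((n+10)!)^2$ for $n\ge0$, so that $K_n/K_{n-1}=(n+10)^2$. Let $\mathcal Q_0,\mathcal Q_1,\dots$ be nested grids of closed squares of side $K_0,K_1,\dots$. We choose the offset of $\mathcal Q_0$ uniformly, and then each $\mathcal Q_n$ uniformly among the grids refined by $\mathcal Q_{n-1}$. This sequence is stationary. We cut the squares of $\mathcal Q_0$ into unit squares and call their centers \emph{sites}.

\medskip

Let $Q\in\mathcal Q_n$ with $n\ge1$. The \emph{depth} of $x\in Q$ is $\dist(x,\partial Q)/K_{n-1}$, and the \emph{frame} of $Q$ is the set of points of depth at most $8$. We call $Q$ \emph{active} if it does not lie in the frame of a square of a later generation. The frames of distinct active squares have disjoint interiors. Each active $Q\in\mathcal Q_n$ carries two \emph{rings}, which are tiled by square \emph{cells}. The middle third of a ring is its \emph{band}:
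\[
\begin{array}{l|ccc}
&\mbox{depth of the ring}&\mbox{depth of the band}&\mbox{side of the cells}\\\hline
\mbox{outer}&[1,4]&[2,3]&2^{-n}K_{n-1}\\
\mbox{inner}&[4,7]&[5,6]&4^{-n}K_{n-1}
\end{array}
\]
Let $\Sigma$ consist of the centers of all cells and of the sites that lie in no ring. For a site $z$, let $s(z)$ be the nearest point of $\Sigma$, with ties broken lexicographically. We define
\[
Y_z:=\begin{cases}s(z)+e^{-K_n}(z-s(z))&\mbox{if $z$ lies in a ring of generation $n$},\\ z&\mbox{if $z$ lies in no ring}.\end{cases}
\]
In the first case $|z-s(z)|<K_{n-1}/2$, so $z$, $s(z)$ and $Y_z$ lie in the interior of the same frame. The unique nearest point of $\Sigma$ to $Y_z$ is $s(z)$, and it follows that the $Y_z$ are distinct. By the mass transport principle, $\{Y\}:=\{Y_z\}$ is a stationary simple point process of unit intensity. It does not depend on $p$.

\medskip

Let $\{X\}$ be a Poisson process of unit intensity, independent of the grids. Fix $p\in[1,\infty)\setminus\{2\}$ and set $\bar p:=\max(p,2)$. From now on, constants depend only on $p$. We use the reduced cost
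\[
D(x,Y):=|x-Y|^p-d(x)^p\ge0,\qquad d(x):=\dist(x,\{Y\}),
\]
which has the same optimal bijections between finite sets as $|x-Y|^p$. A \emph{reference matching} for $Q\in\mathcal Q_n$ is an injection $z\mapsto X_z$ of the sites of $Q$ into $\{X\}$ with $|X_z-z|\le n^3$, whose image contains all Poisson points of depth at least $1$. Let $Q_n\in\mathcal Q_n$ be the square containing the origin.

\begin{lemma}\label{lem:ref}
Almost surely, for all large $n$, the square $Q_n$ is active, contains $Q_{n-1}$ at depth at least $8$, and has a reference matching. Every such reference matching satisfies
\begin{equation}\label{eq:ref}
\sum_{z\in Q_n}D(X_z,Y_z)\les n^6K_n^{\bar p}.
\end{equation}
\end{lemma}

\begin{proof}
The origin lies in the frame of $Q_n$ with probability at most $32(n+10)^{-2}$. So the first two claims follow from the Borel--Cantelli lemma. Write $K:=K_n$.

\step1 Existence. We use the bisection scheme of \cite{AKT}. Halve the concentric square of side $3K$ alternately in the two directions, until the rectangles have area in $[4\ln^2K,8\ln^2K)$. By Chernoff's bound and Borel--Cantelli, for large $n$ each rectangle $A$ of each generation contains $|A|$ Poisson points up to an error $|A|^{1/2}\ln K\le|A|/2$.

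Spread each point uniformly over its smallest rectangle. Then go through the generations from fine to coarse, and equalize the densities on the two halves of each rectangle by a piecewise linear stretching. Finally dilate the whole square so that the density becomes one. Each of these $O(\ln K)$ operations moves mass by $O(\ln K)$. Sending the mass of each unit square to its site, we obtain a fractional matching between Poisson points and sites with edges of length $O(\ln^2K)\le n^3$. It saturates all Poisson points and all sites of $Q_n$. The bipartite matching polytope has integral vertices, so its support contains a matching that saturates them too.

\step2 Proof of \eqref{eq:ref}. Let $D_2(x,Y):=|x-Y|^2-d(x)^2$. It is nonnegative and, as a supremum of affine functions, convex in $x$. We have $D_2(z,Y_z)\le1$. Indeed, if $z$ lies in a ring of generation $j$, then its nearest point of $\{Y\}$ lies in the same frame, hence within $K_je^{-K_j}$ of $\Sigma$, so that $d(z)\ge|z-Y_z|-K_je^{-K_j}$. With $h:=2n^3$, convexity gives
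\[
D_2(X_z,Y_z)\le\sum_{i,\pm}D_2(z\pm he_i,Y_z)\le4+4h^2-\sum_{i,\pm}\big(d(z\pm he_i)^2-d(z)^2\big).
\]
On summing over $z\in Q_n$, the last terms cancel in pairs, except for $O(hK)$ terms of size $O(hK)$. Hence $\sum_zD_2(X_z,Y_z)\les n^6K^2$. For these pairs, $D\les K^{p-2}D_2$ if $p>2$, and $D\le D_2^{p/2}\le1+D_2$ if $p<2$.
\end{proof}

\subsection{Shielding and proof of Theorem \ref{thm:p}}

\begin{lemma}\label{lem:shield}
Almost surely there is an $n_0$ with the following property. Let $n_0\le n\le N$, and let $T$ be a bijection of least $p$-cost from the image of a reference matching for $Q_N$ onto $\{Y\}\cap Q_N=\{Y_z:z\in Q_N\}$. Then every edge of $T$ with an endpoint in $Q_{n-1}$ lies in $Q_n$.
\end{lemma}

\begin{proof}
By linear programming duality there is a function $u$ on $\{Y\}\cap Q_N$ such that
\begin{equation}\label{eq:dual}
|X-T(X)|^p+u(T(X))\le|X-Y|^p+u(Y)
\end{equation}
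for all $X$ in the domain and $Y$ in the image of $T$. Let $\mathcal E_n$ be the sum of $D$ over the edges of $T$ with an endpoint in $Q_n$. We show by downward induction that
\begin{equation}\label{eq:ind}
\mathcal E_n\le\bar{\mathcal E}_n:=n^{2\bar p+7}K_n^{\bar p}.
\end{equation}
For $n=N$ this follows from optimality and \eqref{eq:ref}. Assume \eqref{eq:ind} for some $n\le N$ that exceeds the threshold of Lemma \ref{lem:ref} and a large constant depending on $p$. Let $z\mapsto X_z$ now be a reference matching for $Q_n$. Depths refer to $Q_n$. All Poisson points of depth at least $1$ belong to the domain of $T$.

In Steps 1--3 we consider either band of $Q_n$ and call $\ell$ the side of its cells. Since $\ell=K_n^{1-o(1)}$ and $\bar p<p+2$,
\begin{equation}\label{eq:small}
n^3\bar{\mathcal E}_n=o(\ell^{p+2}).
\end{equation}

\step1 A single cell. Let $C$ be a cell of the band, with center $s$. The points of $\{Y\}$ in $C$ are the $Y_z$ with $s(z)=s$, and these sites $z$ lie in $C$. Let $X\in C$ have distance at least $t\ge1$ from $\partial C$. Then $|X-s'|\ge\max(|X-s|+t,\ell/2)$ for all $s'\in\Sigma\setminus\{s\}$. Within distance $K_{n-1}/2$ of the band, every point of $\{Y\}$ is $K_ne^{-K_n}$-close to a center of a cell, and conversely. As $D(X,Y)\ge|X-Y|^{p-1}(|X-Y|-d(X))$, we get
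\begin{equation}\label{eq:leave}
D(X,Y)\ges\ell^{p-1}t\quad\mbox{for all $Y\notin C$}.
\end{equation}
By the reference matching, $\ges\ell^2$ Poisson points of $C$ have distance at least $\ell/4$ from $\partial C$. So by \eqref{eq:leave} and \eqref{eq:small}, some edge of $T$ lies in $C$.

We also claim that $u$ varies by at most $1$ on $\{Y\}\cap C$. Let $Y=T(X)\in C$. If $X\notin Q_n$, the segment $[X,Y]$ crosses $\partial Q_n$ within distance $1$ of a site $z=Y_z$. Then $d(X)\le|X-Y|-1$, so that $|X-Y|^{p-1}\le D(X,Y)\le\bar{\mathcal E}_n$. If $X\in Q_n$, the bound $|X-Y|^{p-1}\le\bar{\mathcal E}_n$ is obvious. For $\tilde Y\in C$, \eqref{eq:dual} now gives $u(Y)-u(\tilde Y)\les\bar{\mathcal E}_nK_ne^{-K_n}$, which proves the claim. We write $u(C)$ for the minimum of $u$ on $C$.

\step2 The oscillation of $u$ on the band satisfies
\begin{equation}\label{eq:oscu}
(\osc u)^2\les n^3\ell^{p-2}\bar{\mathcal E}_n,\quad\mbox{and in particular}\quad\osc u\le\ell^p.
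\end{equation}
Let $C,C'$ be adjacent cells of the band with centers $s,s'$, and suppose that $\beta:=u(C)-u(C')\ge0$. If $X\in C$ is within distance $t$ of the common side, then $|X-s'|^p-|X-s|^p\le c_p\ell^{p-1}t$ for a constant $c_p\ge1$. Set
\[
t:=\min\Big(\frac{\beta}{2c_p\ell^{p-1}},\frac\ell4\Big),
\]
and suppose that $t\ge16n^3$. Then by \eqref{eq:dual} and Step 1, no Poisson point of $C$ within distance $t$ of the common side is matched into $C$. By the reference matching, $\ges t\ell$ of these points have distance at least $t/2$ from $\partial C$. So \eqref{eq:leave} gives
\[
\mathcal E(C):=\sum_{X\in C}D(X,T(X))\ges\ell^pt^2.
\]
By \eqref{eq:small}, this excludes $t=\ell/4$. Whether or not $t\ge16n^3$, we conclude that
\[
\beta^2\les\ell^{p-2}\big(\mathcal E(C)+n^6\ell^p\big).
\]
There are at most $K_n^2/\ell^2$ cells, and $K_n^2\ell^{p-2}\le K_n^{\bar p}$. So the sum of $\beta^2$ over all adjacent pairs is $\les\ell^{p-2}\bar{\mathcal E}_n$.

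The effective resistance between two vertices of a $k\times k$ grid is $\les\ln(2k)$, see \cite[Chapter 2]{LP}. The band is a chain of $O(n^2)$ such grids of cells, with $k\le4^n$. Hence the resistance between any two of its cells is $\les n^3$, which gives the first bound in \eqref{eq:oscu}. The second one follows from \eqref{eq:small}.

\step3 No edge jumps over the band. Let $Y=T(X)$, and let $x_1,x_2$ be points of the band that lie in this order on the segment from $X$ to $Y$. Choose $Y_1$ in the cell of $x_1$ and, by Step 1, an edge $(X_2,Y_2)$ of $T$ in the cell of $x_2$. Two applications of \eqref{eq:dual}, followed by \eqref{eq:oscu} and $p\ge1$, give
\[
|X-Y|^p\le|X-Y_1|^p+|X_2-Y|^p+u(Y_1)-u(Y_2)\le\big(|X-Y_1|+|X_2-Y|+\ell\big)^p.
\]
Since $|X-Y_1|+|X_2-Y|\le|X-Y|-|x_1-x_2|+3\ell$, we obtain $|x_1-x_2|\le4\ell$. Therefore an edge of $T$ that meets the middle half of the band has length at most $4\ell$. The same holds for the reference edges $[Y_z,X_z]$, by construction. In particular, an edge of $T$ with an endpoint in $Q_{n-1}$ stays in the set $\Omega$ of points of depth at least $2.4$. This is the assertion of the lemma for this $n$. It remains to prove \eqref{eq:ind} for $n-1$.

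\step4 Few alternating paths cross the bands. Orient the reference edges from $Y_z$ to $X_z$, and the edges of $T$ from $X$ to $T(X)$. Each point of $\{X\}\cup\{Y\}$ in $\Omega$ has one incoming and one outgoing edge. So the graph induced on these points consists of disjoint cycles and paths. By Step 3 the paths begin and end at depth at most $2.5$. Let $\mathcal N$ be the number of paths that visit $Q_{n-1}$. We claim that, for either value of $\ell$,
\begin{equation}\label{eq:paths}
\mathcal N\les n^2\big(\ell^{2-p}\bar{\mathcal E}_n\big)^{1/2}.
\end{equation}
Before its first visit to $Q_{n-1}$, and again after its last one, such a path traverses the depths $[2.5,2.75]$ and $[5.5,5.75]$. It does so in steps of length at most $4\ell$, with the respective $\ell$. So in either band it has $Y$-vertices in $\ges K_{n-1}/\ell$ cells, which it then leaves. Each time it leaves a cell $C$, there is a site $z\in C$ with $Y_z$ on the path and $T(X_z)\notin C$.

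We count these sites. Let $t\ge n^3$. The number of sites within distance $2t$ of the boundary of their cell is $\les K_n^2t/\ell$. For each of the others, \eqref{eq:leave} gives $D(X_z,T(X_z))\ges\ell^{p-1}t$. Hence
\[
\mathcal N\,\frac{K_{n-1}}\ell\les\frac{K_n^2t}{\ell}+\frac{\bar{\mathcal E}_n}{\ell^{p-1}t}.
\]
The choice $t=(\ell^{2-p}\bar{\mathcal E}_n)^{1/2}/K_n\ge n^3$ yields \eqref{eq:paths}.

\step5 Conclusion. Label the two cell sizes $\ell_1,\ell_2$ such that $(\ell_1/\ell_2)^{p-2}=2^{-n|p-2|}$. By \eqref{eq:dual}, each double step $Y_z\to X_z\to T(X_z)$ satisfies
\[
D(X_z,T(X_z))\le D(X_z,Y_z)+u(Y_z)-u(T(X_z)).
\]
We sum this over all cycles and, for each path that visits $Q_{n-1}$, over its portion between its first and its last $Y$-vertex in the band with cell size $\ell_1$. This covers all edges counted in $\mathcal E_{n-1}$. The terms in $u$ telescope, and $D\ge0$. By \eqref{eq:ref}, by \eqref{eq:oscu} for $\ell_1$, and by \eqref{eq:paths} for $\ell_2$,
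\[
\mathcal E_{n-1}\les n^6K_n^{\bar p}+n^{7/2}\,2^{-n|p-2|/2}\,\bar{\mathcal E}_n\les\Big(\frac1n+n^{2\bar p+7/2}\,2^{-n|p-2|/2}\Big)\bar{\mathcal E}_{n-1}.
\]
Since $p\ne2$, the bracket tends to zero. So $\mathcal E_{n-1}\le\bar{\mathcal E}_{n-1}$ once $n$ is large, uniformly in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
For each active $Q\in\mathcal Q_N$ that has a reference matching, choose one, and choose a bijection of least $p$-cost from its image onto $\{Y\}\cap Q$. There are finitely many options, and we decide between them lexicographically. Then the union $M_N$ of the graphs is jointly stationary with $\{X\}$ and $\{Y\}$.

Given $s$, by Lemma \ref{lem:ref} there is a.~s.\ an $n\ge n_0$ with $B_s\subset Q_{n-1}$. For $N\ge n$, the Poisson points of $B_s$ are used by the square $Q_N$ and by no other. By Lemma \ref{lem:shield}, $M_N$ is $(s,2K_n)$-good for all $N\ge n$. Hence Lemma \ref{lem:limit} applies.
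\end{proof}

\end{document}
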